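\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Bicanonical and tricanonical systems]
{Bicanonical and tricanonical systems on Gorenstein minimal threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\up}[1]{\lceil{#1}\rceil}
\newcommand{\down}[1]{\lfloor{#1}\rfloor}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Xc}{X_{\rm can}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{question}[thm]{Question}
\newtheorem{exmp}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{thm}

\begin{document}
\begin{abstract}
We prove that the bicanonical system of a Gorenstein minimal
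threefold of general type is never composed with a pencil, and that
its tricanonical map is always generically finite. There are no
numerical hypotheses, and both statements are optimal. For
irregularity at least two we also show that the bicanonical map is
generically finite if and only if there is no pencil of numerical
Godeaux surfaces.
\end{abstract}
\maketitle

\section*{\bf Introduction}

Let $X$ be a Gorenstein minimal threefold of general type, by which
we mean a complex projective threefold with canonical singularities
such that $K_X$ is Cartier, nef and big. Miyaoka's inequality gives
$\chi(\omega_X)\geq 1$, so that by Riemann-Roch
$$p_2(X)=\tfrac12K_X^3+3\chi(\omega_X)\geq 4.$$
In dimension two, Xiao's Theorem (\cite{X}, see also \cite{CV}) says
that the bicanonical system is composed with a pencil only when
$p_2=2$, that is, only on numerical Godeaux surfaces. We show that in
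dimension three there is no exception.

\begin{thm}\label{T:2K}
Let $X$ be a Gorenstein minimal threefold of general type. Then
$|2K_X|$ is not composed with a pencil of surfaces.
\end{thm}

\begin{thm}\label{T:3K}
Let $X$ be a Gorenstein minimal threefold of general type. Then the
tricanonical map of $X$ is generically finite.
\end{thm}

It is known that $|mK_X|$ is free for $m\geq4$ (S.~Lee \cite{Le}) and
birational for $m\geq5$ (J.~A.~Chen, M.~Chen and D.-Q.~Zhang
\cite{CCZ}). With the examples in Section \ref{S:3}, the optimal
bounds on $m$ for $|mK_X|$ to be not composed with a pencil,
generically finite, free and birational are therefore $2$, $3$, $4$
and $5$.

Bicanonical pencils on such threefolds were studied by M.~Chen in
\cite{C1} and \cite{C2}. He restricted the invariants of their
members, but their existence stayed undecided, and they had to be
treated as a separate case in \cite{CCZ}. For smooth $X$, pencils had
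been excluded for $m\geq3$ (see the introduction of \cite{CJY}).
Other results allow arbitrary threefolds of general type but need
large invariants. There is no bicanonical pencil if $p_g\geq202$
(M.~Chen, C.~Jiang and J.~Yan \cite{CJY}; see \cite{JL} for large
volume), and the tricanonical map is generically finite if $p_g\geq4$
(K.~Wu, see \cite[\S1]{Zh}). Both of our theorems fail without the
Gorenstein condition, for instance for Iano-Fletcher's
$X_{6,18}\subset\bP(2,2,3,3,4,9)$, see \cite[\S1]{Zh}.

The proofs follow the $\Q$-divisor method of Chen and Viehweg
\cite{CV}. On a threefold this method lifts only those bicanonical
forms of a fibre which lie in a multiplier ideal defined by the base
locus of $|2K_X|$. We show that this ideal is trivial, using
Kawamata's effective non-vanishing theorem.

The last section concerns generic finiteness of the bicanonical map.
For $q(X)\geq2$ it fails exactly when $X$ has a pencil of numerical
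Godeaux surfaces. An example shows that this is false for regular
threefolds. We do not classify the exceptions with $q(X)\leq1$.\\

We work over $\C$ and write $\varphi_m$ for the $m$-canonical map and
$p_m$ for the plurigenera. Linear and numerical equivalence are
written $\sim$ and $\equiv$. A fibration is a surjective morphism with
connected fibres. A pencil of genus $b$ on $X$ is a fibration of a
smooth model of $X$ over a smooth curve of genus $b$.

\section{\bf Proof of Theorem \ref{T:2K}}

\begin{setup}\label{basic}
The following facts are collected in \cite[\S\S1--2]{CCZ}. After a
crepant modification we may, and always will, assume that $X$ is
terminal and factorial. For every divisor $D$ on $X$ the number
$K_X\cdot D^2$ is even. In particular $K_X^3\geq2$. By \cite{Mi} and
Riemann-Roch,
\begin{gather}
\chi:=\chi(\omega_X)=p_g(X)-h^2(\sO_X)+q(X)-1\geq1,\label{chi}\\
p_2(X)=\tfrac12K_X^3+3\chi,\qquad
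p_3(X)=\tfrac52K_X^3+5\chi.\label{RR}
\end{gather}
The divisor $K_X$ is the pullback of the canonical divisor of the
canonical model $\Xc$, which is ample and Cartier.

Throughout, $\pi:X'\to X$ is a birational morphism from a smooth
projective threefold, which we blow up further when needed. We write
$$K_{X'}=\pi^*K_X+E,$$
with $E$ effective and exceptional. Since $X$ has rational
singularities, the Albanese map of $X'$ factors through $X$.
\end{setup}

We use two general results. The first is Kawamata-Viehweg vanishing.

\begin{thm}[see \cite{EV} and {\cite[Remark 1.2]{CV}}]\label{KV}
Let $A$ be a divisor and $D$ an effective $\Q$-divisor on a smooth
projective variety $Y$, with $A-D$ nef and big. If $D$ has simple
normal crossing support, or if $Y$ is a surface, then
$H^i(Y,K_Y+A-\down{D})=0$ for $i>0$.
\end{thm}

\begin{thm}\label{NV}
Let $Y$ be a projective variety with canonical singularities, let
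$\Delta$ be an effective $\Q$-divisor with $(Y,\Delta)$ log canonical,
and let $W$ be a minimal log canonical centre. Let $A$ be a nef
Cartier divisor such that $A-(K_Y+\Delta)$ is ample.
\begin{enumerate}
\item[(i)] The map $H^0(Y,A)\to H^0(W,A|_W)$ is surjective.
\item[(ii)] If $\dim W\leq2$, then $H^0(W,A|_W)\neq0$.
\end{enumerate}
\end{thm}

Part (i) is \cite[Theorem 2.2]{Fu}. For (ii), subadjunction
(\cite{Ka1}, \cite[Theorem 4.1]{FG}) gives a klt pair $(W,\Delta_W)$
with $K_W+\Delta_W\sim_\Q(K_Y+\Delta)|_W$. By \cite[Theorem 3.1]{Ka2},
on a projective klt pair of dimension at most two, a nef Cartier
divisor which exceeds $K_W+\Delta_W$ by a nef and big class has a
non-zero section.

The next proposition applies to $|2K_X|$ an argument used by Ambro
\cite{Am} and Kawamata \cite{Ka2} for fundamental divisors of Fano
varieties.

\begin{prop}\label{P:lc}
For a general $D\in|2K_{\Xc}|$ the pair $(\Xc,\frac12D)$ is log
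canonical. Hence, if $Z$ denotes the fixed part of $|2\pi^*K_X|$, then
$$\down{cZ}\leq E\qquad\mbox{for } 0\leq c<\tfrac12.$$
\end{prop}
\begin{proof}
Suppose that the log canonical threshold $\lambda$ of $D$ is less than
$\frac12$, and let $W$ be a minimal log canonical centre of
$(\Xc,\lambda D)$. By Bertini's theorem this pair is klt outside the
base locus of $|2K_{\Xc}|$, so $W$ lies in the base locus. On the
other hand $\dim W\leq2$, and
$$2K_{\Xc}-(K_{\Xc}+\lambda D)\sim_\Q(1-2\lambda)K_{\Xc}$$
is ample. By \ref{NV} some section of $2K_{\Xc}$ does not vanish
identically on $W$, a contradiction.

So $(\Xc,cD)$ is klt for $0\leq c<\frac12$. The pullback of $D$ to
$X'$ contains $Z$, hence all coefficients of $cZ-E$ are less than one.
\end{proof}

The following lemma is essentially \cite[Claim 3.3]{CCZ}.

\begin{lem}\label{L:free}
Let $F$ be a general fibre of a fibration of $X'$ over a curve, and
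let $\sigma:F\to F_0$ be the morphism to its minimal model. Put
$\bar F=\pi_*F$ and $L=\pi^*K_X|_F$. Then $K_X\cdot\bar F^2$ and
$L\cdot E|_F$ are non-negative even integers. If one of them is zero,
then $L\sim\sigma^*K_{F_0}$.
\end{lem}
\begin{proof}
The surface $F$ is of general type, $L$ is nef and big, and
$K_F=L+E|_F$. So $L\cdot E|_F=L\cdot K_F-L^2$ is non-negative and
even. If it is zero, the components of $E|_F$ have a negative definite
intersection matrix by the Index Theorem. Then $L+E|_F$ is the Zariski
decomposition of $K_F$. Its negative part is $K_F-\sigma^*K_{F_0}$,
hence $L\sim\sigma^*K_{F_0}$.

For a second general fibre $F'$ write $\pi^*\pi_*F'=F'+\Delta$, with
$\Delta$ effective and exceptional. Then
$K_X\cdot\bar F^2=L\cdot\Delta|_F\geq0$, and this number is even by
\ref{basic}. Assume that $L\cdot T|_F>0$ for a component $T$ of $E$.
The same holds for $F'$, so $T\cap F'$ contains a curve which is not
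contracted by $\pi$. As $\dim\pi(T)\leq1$, this gives
$\pi(T)\subset\pi(F')$. Therefore $T\leq\Delta$ and
$K_X\cdot\bar F^2>0$. So $K_X\cdot\bar F^2=0$ implies $L\cdot E|_F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2K}]
Assume that $|2K_X|$ is composed with a pencil. Choose $X'$ such that
the movable part of $|2\pi^*K_X|$ is free and the fixed part $Z$ has
simple normal crossing support. If $F$ is a general fibre of the Stein
factorization of $\varphi_2\circ\pi$, then
$$2\pi^*K_X\equiv aF+Z,\qquad a\geq p_2(X)-1\geq\tfrac12K_X^3+2\geq3.$$
We keep the notation of \ref{L:free}. As in \cite[Claim 4.4]{CCZ}, one
has $K_X\cdot\bar F^2=0$. Otherwise this number is at least $2$, and
$$2K_X^3\geq aK_X^2\cdot\bar F\geq\tfrac{a^2}{2}K_X\cdot\bar F^2
\geq a^2\geq(\tfrac12K_X^3+2)^2>2K_X^3.$$
So $L\sim\sigma^*K_{F_0}$.

The $\Q$-divisor $\pi^*K_X-F-\frac1aZ\equiv(1-\frac2a)\pi^*K_X$ is nef
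and big. By \ref{KV} the restriction map
$$H^0\big(X',K_{X'}+\pi^*K_X-\down{\tfrac1aZ}\big)\longrightarrow
H^0\big(F,\,2L+(E-\down{\tfrac1aZ})|_F\big)$$
is onto. Its source is a subspace of $H^0(X',2K_{X'})$, and
$\varphi_2$ contracts $F$, so its image has dimension at most one. But
$\frac1a<\frac12$, hence $E-\down{\frac1aZ}$ is effective by
\ref{P:lc}. The target therefore has dimension at least
$h^0(F,2L)=p_2(F_0)\geq2$, a contradiction.
\end{proof}

\section{\bf Proof of Theorem \ref{T:3K}}

We begin with two lemmas on irregular threefolds.

\begin{lem}\label{L:genus2}
Let $h:X'\to B$ be a fibration over a curve of genus $b\geq2$, with
general fibre $F$. For $m\geq2$ the dimension of $\varphi_m(X)$ is
larger than that of the $m$-canonical image of $F$.
\end{lem}
\begin{proof}
Let $F=h^{-1}(x)$. The sheaf $h_*\omega_{X'/B}^m$ is nef by \cite{V},
and $\omega_B^{m-1}(-x)$ has positive degree. So
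$h_*\omega_{X'}^m\otimes\sO_B(-x)$ is the tensor product of $\omega_B$
with an ample vector bundle. It follows that its $H^1$ is zero and, by
Riemann-Roch, that its $H^0$ is not. The first fact shows that
$\varphi_m|_F$ is the $m$-canonical map of $F$. The second shows that
$\varphi_m(F)$ lies in a hyperplane section of $\varphi_m(X)$.
\end{proof}

\begin{lem}\label{L:para}
If $X$ has no pencil of genus at least two, then
$|K_{X'}+P|\neq\emptyset$ for all $P\in\Pic^0(X')$. In particular
$p_g(X)\geq1$.
\end{lem}
\begin{proof}
For $q(X)=0$ this follows from (\ref{chi}). Let $q(X)>0$, and suppose
that $H^1(X',P)\neq0$ for all $P$. By \cite[Theorem 1.6]{GL}, for
$0\neq v\in H^1(\sO_{X'})$ the complex
$$H^0(\sO_{X'})\overset{\cup v}\longrightarrow H^1(\sO_{X'})
\overset{\cup v}\longrightarrow H^2(\sO_{X'})$$
is not exact. Conjugation gives two linearly independent holomorphic
one-forms with zero wedge product. The Castelnuovo-de Franchis theorem
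then gives a pencil of genus at least two, which is excluded.

So for general $P$ one has $h^2(K_{X'}+P)=h^3(K_{X'}+P)=0$ by duality,
and hence $h^0(K_{X'}+P)\geq\chi\geq1$. By semicontinuity the last
inequality holds for all $P$.
\end{proof}

\begin{setup}\label{ass}
Assume that $\varphi_2$ is not generically finite and that $X$ has no
pencil of genus at least two. By Theorem \ref{T:2K} the bicanonical
image is a surface. So for suitable $X'$ there are a fibration
$f:X'\to\Sigma$ over a smooth projective surface and a free and big
divisor $H$ on $\Sigma$ with
$$|2\pi^*K_X|=f^*|H|+Z.$$
A general fibre $C$ of $f$ is a smooth curve of genus $g\geq2$, with
$\pi^*K_X\cdot C>0$.

A prime divisor on $X'$ is called horizontal if it dominates $\Sigma$.
We say that a linear system is composed with $f$ if the quotients of
its sections lie in $\C(\Sigma)$. Equivalently, all of its members have
the same horizontal part.
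\end{setup}

\begin{lem}\label{L:alb}
In the situation of \ref{ass}, the Albanese map $\alpha:X'\to A$
factors through $f$.
\end{lem}
\begin{proof}
By \ref{L:para} we can choose $\Gamma_P\in|K_{X'}+P|$ for each
$P\in\Pic^0(X')$. Since $\Gamma_P+\Gamma_{-P}\in|2K_{X'}|$, the
horizontal part of $\Gamma_P$ is bounded by $Z+2E$, so it takes only
finitely many values. Thus the restriction of $\Pic^0(X')$ to the
generic fibre of $f$ is a finite group. It is also divisible, hence
trivial. By semicontinuity every $P$ is trivial on all fibres over the
open set where $f$ is smooth. This means that $\alpha(C)$ is a point.
The resulting rational map from $\Sigma$ to $A$ is a morphism, because
$\Sigma$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3K}]
Assume that $\varphi_3$ is not generically finite. The tricanonical
map of a surface of general type is generically finite, by results of
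Bombieri, Miyaoka and Catanese (see \cite[Theorem 2.3]{Zh}). So
\ref{L:genus2} excludes pencils of genus at least two, and
$p_g(X)\geq1$ by \ref{L:para}. Then $\varphi_2$ factors through
$\varphi_3$, and we are in the situation of \ref{ass}. Both maps have
two-dimensional image, so $|3K_{X'}|$ is composed with $f$.

Since $p_g(X)\geq1$, the general member of any pencil on $X$ has
positive geometric genus. By Xiao's Theorem its bicanonical map is
generically finite. We will use this twice.

\begin{claim}\label{C:1}
$q(X)=0$.
\end{claim}
\begin{proof}
We argue with twisted sections, in the manner of \cite{CH} and
\cite{PP}. Suppose $q(X)>0$, and put $N=K_{X'}+\pi^*K_X$. By \ref{KV}
and its relative version, $\sE=\alpha_*\sO_{X'}(N)$ satisfies
$H^i(A,\sE\otimes P)=0$ for all $i>0$ and $P\in\Pic^0(A)$. In
particular $h^0(N+P)=p_2(X)>0$. By \cite[Proposition 2.13]{PP}, for
sufficiently many general $P_1,\ldots,P_r$ the map
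\begin{equation}\label{cgg}
\bigoplus_{i=1}^rH^0(X',N+P_i)\otimes P_i^{-1}\longrightarrow\sE
\end{equation}
is surjective.

With $\Gamma_{-P}\in|K_{X'}-P|$ as above, $|N+P|+\Gamma_{-P}+E$ is a
subsystem of $|3K_{X'}|$. So all members of $|N+P|$ have the same
horizontal part $\Theta_P$, and only finitely many divisors occur as
$\Theta_P$. For a fixed effective horizontal divisor $\Theta$, the
condition $\Theta_P\geq\Theta$ means $h^0(N+P-\Theta)>0$, which is a
closed condition on $P$. Hence $\Theta_P$ is constant on a dense open
set, and we choose the $P_i$ there.

Let $F$ be the component of a fibre of $\alpha$ which contains the
general curve $C$; it exists by \ref{L:alb}. Put $L=\pi^*K_X|_F$. By
(\ref{cgg}) and base change, $H^0(F,K_F+L)$ is spanned by restrictions
of sections of the $N+P_i$. These all cut out the same divisor on $C$.
Therefore
$$H^0(F,K_F+L)\longrightarrow H^0(C,(K_F+L)|_C)$$
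has rank at most one. If $F=C$, this contradicts
$h^0(C,K_C+L)\geq g\geq2$. Otherwise $F$ is a surface. As $\alpha$
factors through $X$, one has $K_X\cdot\bar F^2=0$. By \ref{L:free},
$|K_F+L|$ defines the bicanonical map of $F$, and this map does not
contract $C$.
\end{proof}

Now (\ref{chi}) gives $p_g(X)\geq2$. Take linearly independent
$s_0,s_1\in H^0(X,K_X)$. Their quotient $s_1/s_0=s_0s_1/s_0^2$ lies in
$\C(\Sigma)$. After blowing up $\Sigma$ and $X'$, it defines a morphism
on $\Sigma$. Since $q(X)=0$, the Stein factorization of this morphism
is a fibration over $\bP^1$. Let $\ell\subset\Sigma$ be a general
fibre and put
$$S=f^{-1}(\ell),\qquad\bar S=\pi_*S,\qquad L=\pi^*K_X|_S.$$
Then $S$ is a smooth surface of general type, fibred over $\ell$ by
the curves $C$, and
$$\pi^*K_X\sim S+Y$$
for an effective divisor $Y$ not containing $S$. Let $V$ be the image
of the restriction map $H^0(X',3\pi^*K_X)\to H^0(S,3L)$.

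\begin{claim}\label{C:2}
The restriction of $H^0(S,K_S+L)$ to $C$ has rank at most one, and
$$h^0(S,K_S+L)\leq\dim V\leq4.$$
\end{claim}
\begin{proof}
By \ref{KV} every section of $K_S+L$ lifts to a section of
$K_{X'}+\pi^*K_X+S$. Adding the divisor $Y+2E$ makes it a tricanonical
form. This gives the first assertion and the first inequality.

For the second one we argue as in \cite[Proposition 1.4]{CV}. The
movable part of the linear system given by $V$ is pulled back from
$\ell$. So $3L\equiv bC+G$, with $G$ effective and $b\geq\dim V-1$.
Suppose $b>3$. Then $L-C-\frac1bG\equiv(1-\frac3b)L$ is nef and big,
and \ref{KV} gives a surjection
$$H^0(S,K_S+L-\down{\tfrac1bG})\longrightarrow H^0(C,K_C+\delta),
\qquad\deg\delta\geq(1-\tfrac3b)L\cdot C>0.$$
The target has dimension at least $g\geq2$, contrary to the first
assertion.
\end{proof}

\begin{claim}\label{C:3}
$K_X^3=K_X^2\cdot\bar S=2$.
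\end{claim}
\begin{proof}
By \ref{C:2}, $|K_S+L|$ does not define the bicanonical map of $S$.
Lemma \ref{L:free} therefore gives $K_X\cdot\bar S^2\geq2$ and
$L\cdot E|_S\geq2$. Moreover
$$L^2=K_X^2\cdot\bar S=K_X\cdot\bar S^2+K_X\cdot\bar S\cdot\pi_*Y
\geq K_X\cdot\bar S^2\geq2.$$
By \ref{C:2}, \ref{KV} and Riemann-Roch,
$$4\geq h^0(S,K_S+L)=\chi(\sO_S)+L^2+\tfrac12L\cdot E|_S\geq L^2+2.$$
So $K_X^2\cdot\bar S=K_X\cdot\bar S^2=2$. The Index Theorem, on a
general member of $|m\pi^*K_X|$ with $m$ large, gives
$K_X^3\,(K_X\cdot\bar S^2)\leq(K_X^2\cdot\bar S)^2$. Hence $K_X^3=2$.
\end{proof}

By \ref{C:3} one has $K_X^2\cdot\pi_*Y=0$, so every component of
$\pi_*Y$ is exceptional over $\Xc$. The kernel of $H^0(X,3K_X)\to V$
is therefore
$$H^0(X,3K_X-\bar S)=H^0(X,2K_X+\pi_*Y)=H^0(X,2K_X).$$
Now (\ref{RR}) gives $\dim V=p_3(X)-p_2(X)=2K_X^3+2\chi\geq6$, which
contradicts \ref{C:2}.
\end{proof}

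\section{\bf Generic finiteness of the bicanonical map}\label{S:3}

We call a pencil on $X$ a Godeaux pencil if its general fibre $F$ is
birational to a numerical Godeaux surface. Then $p_2(F)=2$, so the
bicanonical map of $X$ is not generically finite. For irregularity at
least two the converse holds.

\begin{thm}\label{T:irr}
Let $X$ be a Gorenstein minimal threefold of general type with
$q(X)\geq2$. Then $\varphi_2$ is generically finite if and only if $X$
has no Godeaux pencil.
\end{thm}

By (\ref{chi}) this covers all $X$ with $p_g(X)=0$. Before the proof
we give examples which show that the bounds in the Introduction are
optimal, and that \ref{T:irr} does not extend to regular threefolds.

\begin{exmp}\label{E:1}
Let $X=F\times B$, with $F$ a numerical Godeaux surface and $B$ a
curve of genus $b\geq2$. Then $\varphi_2(X)$ is a surface, while
$K_X^3=p_2(X)=6(b-1)$ is unbounded. If $F$ is the classical Godeaux
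surface, then $|3K_F|$ has base points, hence so does $|3K_X|$. If one
takes instead a surface $F$ with $K_F^2=1$ and $p_g(F)=2$, then
$\varphi_4$ is not birational (see \cite[\S1]{CCZ}).
\end{exmp}

\begin{exmp}\label{E:2}
We carry out Godeaux's construction in dimension three. Let the fifth
roots of unity act on $\bP^5$, with weights $0,0,1,2,3,4$ on the
coordinates $u,v,x_1,x_2,x_3,x_4$. The smooth quadric
$$uv+x_1x_4+x_2x_3=0$$
is invariant and contains six fixed points. The invariant quintic forms
have no common zero, so a general one cuts out on the quadric a smooth
threefold $\tilde X$ on which the action is free. Let $X$ be the
quotient.

One has $\omega_{\tilde X}=\sO_{\tilde X}(1)$. So $X$ is smooth and
regular, $K_X$ is ample and $K_X^3=2$. The sum of the weights is
divisible by five, hence the canonical ring of $X$ is the invariant
part of the coordinate ring of $\tilde X$. Thus
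$$H^0(X,K_X)=\langle u,v\rangle,\qquad
H^0(X,2K_X)=\langle u^2,uv,v^2,x_1x_4\rangle.$$
The system $|K_X|$ is a pencil, and $\varphi_2(X)$ is a quadric cone.
Since $p_g(X)>0$, there is no Godeaux pencil.
\end{exmp}

In Example \ref{E:2} one has $p_2=2p_g$, and products of canonical
forms span a hyperplane in $H^0(X,2K_X)$. We know no other kind of
exception.

\begin{question}
Let $X$ be a Gorenstein minimal threefold of general type without a
Godeaux pencil. Does $p_2(X)>2p_g(X)$ imply that $\varphi_2$ is
generically finite?
\end{question}

\begin{proof}[Proof of Theorem \ref{T:irr}]
Assume that $\varphi_2$ is not generically finite. By \ref{L:genus2}
and Xiao's Theorem, any pencil of genus at least two is a Godeaux
pencil. So it suffices to exclude the situation of \ref{ass}.

In that situation $\alpha=\beta\circ f$ for a morphism
$\beta:\Sigma\to A$, by \ref{L:alb}. If the image of $\alpha$ were a
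curve, it would give a pencil of genus $q(X)\geq2$. So $\beta$ is
generically finite onto its image.

By \ref{L:para} there is a non-zero $s\in H^0(X,K_X)$. Let $\Gamma$ be
the pullback of its divisor to $X'$. We may assume that $\Gamma$ has
simple normal crossing support. One has $2\Gamma=f^*H_0+Z$ for some
$H_0\in|H|$. The $\Q$-divisor $D=\frac12H_0$ is nef and big, and
$\up{f^*D}\leq\Gamma$. Define $\sQ$ by the exact sequence
$$0\longrightarrow f_*\omega_{X'}(\up{f^*D})\longrightarrow
f_*\omega_{X'}(\Gamma)\longrightarrow\sQ\longrightarrow0.$$
For $P\in\Pic^0(A)$, the first two sheaves have no higher cohomology
after twisting by $\beta^*P$. For the second one this follows from
\ref{KV} and its relative version. For the first one it is Koll\'ar's
vanishing theorem \cite[Theorem 10.19]{Ko}. That theorem applies to
$f_*\omega_{X'}(M)$ whenever $M$ is numerically the sum of the pullback
of a nef and big $\Q$-divisor and a simple normal crossing divisor with
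coefficients in $[0,1)$.

These two sheaves have the same global sections. Indeed, let $\theta$
be a rational three-form with poles bounded by $\Gamma$. Then $s\theta$
is a bicanonical form, so $s\theta=f^*(w)s^2$ for a rational function
$w$ on $\Sigma$ with poles bounded by $2D$. As $s$ vanishes along
$\Gamma\geq f^*D$, the poles of $\theta=f^*(w)s$ are bounded by $f^*D$.

So the two sheaves have the same Euler characteristic. Hence their
inclusion induces an isomorphism on cohomology after any twist by
$\beta^*P$. It follows that $H^i(\Sigma,\sQ\otimes\beta^*P)=0$ for all
$i$ and all $P$. Since the Fourier-Mukai transform is an equivalence
\cite{Mu}, this gives $R\beta_*\sQ=0$. As $\beta$ is generically
finite, $\sQ$ has rank zero. On the other hand
$${\rm rank}\,\sQ=h^0(C,K_C+\Gamma|_C)-g=\Gamma\cdot C-1.$$
Thus $\Gamma\cdot C=1$ and $E\cdot C=2g-3>0$. Some component of $E$
therefore dominates $\Sigma$ and has a two-dimensional image in $A$.
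This is impossible, because $\alpha$ factors through $X$ and $E$ is
exceptional over $X$.
\end{proof}

\end{document}
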